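# Uniqueness and Non-Uniqueness of the Representation in Symmetry-Reduced Loop Quantum Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the uniqueness theorem of loop quantum gravity survives reduction by a free, non-transitive symmetry. The reduced holonomy-flux algebra is generated by the holonomies along all analytic curves not contained in an orbit, and by the fluxes through invariant surfaces. For a compact simple structure group, Hanusch's reduced Ashtekar–Lewandowski measure defines a pure, faithful state that is invariant under the residual diffeomorphisms. We prove that it is the only such state if and only if no non-zero vector of the symmetry Lie algebra has a bounded orbit under the residual group. In cohomogeneity one, the two-point function of the fluxes is assumed to be continuous.

Uniqueness therefore holds for translational, semi-homogeneous and Gowdy symmetry. For axial and cylindrical symmetry, and also for spherical symmetry, we construct a continuum of inequivalent irreducible representations.

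In the last part we treat one Killing field with all curves and with the momenta of the Higgs field. Every pure invariant state has exactly one invariant extension to this larger algebra. For translational symmetry this singles out Hanusch's measure on the whole quantum-reduced configuration space.

## 1 Introduction

### 1.1 Loop Quantum Gravity and Symmetry

#### 1.1.1 Uniqueness

Loop quantum gravity (LQG) is built on one representation of its holonomy-flux algebra. This choice is justified by the theorem of Lewandowski, Okołów, Sahlmann and Thiemann (LOST) [13]: only one state is invariant under the bundle automorphisms, and it is given by the Ashtekar–Lewandowski measure. Fleischhack [9] proved a companion result for the Weyl algebra.

Most concrete predictions of LQG come from symmetry-reduced models, to which these theorems do not apply. Substitutes have been found for the diagonal Bianchi I model by Ashtekar and Campiglia [1], and for the isotropic model by Engle, Hanusch and Thiemann [8].

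#### 1.1.2 Challenges

Black holes and gravitational waves require inhomogeneous models. Their Hilbert spaces [3, 5, 6] are chosen by analogy with the full theory. They use a connection on the orbit space together with point holonomies of a Higgs field. As Bojowald and Kastrup observed [6], the holonomy along a curve oblique to the orbits is not a cylindrical function of these variables.

Hanusch [12] kept all analytic curves by reducing at the quantum level. He constructed a measure $\mu_{\rm FN}$ for the free curves and a measure $\mu_{\mathfrak g}$ for the curves generated by the symmetry. He then asked for representations of a reduced holonomy-flux algebra on the resulting Hilbert spaces, and for a uniqueness theorem [12, Section 9]; see also [10, Section 5]. We know of no earlier uniqueness theorem for an inhomogeneous reduction by a continuous group.

### 1.2 Mathematical Context

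The LOST proof has two steps. First, diffeomorphism invariance forces the fluxes to annihilate the vacuum. Second, the fluxes move each edge of a graph separately, which forces the Haar measure. The first step survives reduction if the orbit space has dimension at least two. The second one fails, because an invariant surface cannot distinguish curves with the same projection to the orbit space. On $m$ such curves, the fluxes see only the diagonal of $S^m$, where $S$ is the structure group.

We replace the second step by a rigidity argument, which uses that diagonal insertions at different points do not commute. The only obstruction turns out to be a notion of length along the orbits that the residual symmetries preserve.

To state the results, let $G$ be the symmetry group and $\Lambda\subseteq{\rm Aut}(G)$ the group of automorphisms induced by the residual diffeomorphisms. Put
$$\mathfrak b:=\{v\in\mathfrak g\mid \Lambda v\text{ is bounded}\}.$$
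The reduced algebra $\mathfrak A$ is defined in Section 2. There, *faithful* means faithful on the cylindrical functions. If the orbit space is one-dimensional, a case excluded in [13], *invariant* includes continuity of the flux two-point function.

**Theorem A.** *Let $G$ act freely as in Convention 2.1. The reduced Ashtekar–Lewandowski measure defines a pure, faithful, invariant state $\omega_0$ on $\mathfrak A$.*

1. *If $\mathfrak b=0$, then $\omega_0$ is the only such state.*
2. *If $\mathfrak b\ne0$, there are further such states $\omega_\sigma$, $0<\sigma<\infty$. Their GNS representations are inequivalent to each other and to that of $\omega_0$.*

**Theorem B.** *For spherical symmetry on $\mathbb R^3\times{\rm SU}(2)$, there is a one-parameter family of pure, faithful, invariant states with mutually inequivalent GNS representations.*

Holonomies along curves inside an orbit commute with all of $\mathfrak A$. Adding them, together with their conjugate momenta, gives the complete algebra $\mathfrak A^+$ of Section 5.

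**Theorem C.** *Let $\dim G=1$ and $S={\rm SU}(2)$. Every pure invariant state on $\mathfrak A$ has exactly one invariant extension to $\mathfrak A^+$. The extension of $\omega_0$ induces Hanusch's measure $\mu_{\mathfrak g}\times\mu_{\rm FN}$ on the space of all invariant generalized connections.*

In particular, for $G=\mathbb R$ and $\Lambda=\mathbb R^\times$ there is exactly one invariant state on $\mathfrak A^+$ whose restriction to $\mathfrak A$ is pure and faithful.

The states $\omega_\sigma$ are relatives of the heat kernel measures of [2]. Those measures depend on a background length, whereas here the symmetry itself supplies the length. In the unreduced ${\rm U}(1)$ theory, Sahlmann [14] showed that flux operators exclude large classes of such measures. The non-uniqueness found in [7] has a different source, namely smearing functions without compact support.

### 1.3 Aims and Organization

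- Section 2 defines the reduced algebra and translates its invariant states into measures.
- Section 3 shows that every pure invariant state obeys a perimeter law, and deduces Theorem A.1.
- Section 4 constructs the states of Theorems A and B. One probabilistic lemma is proved in the Appendix.
- Section 5 proves Theorem C.

## 2 Preliminaries

This section fixes the setting, describes the configuration space as a projective limit and introduces the algebra.

### 2.1 Notations

We use the semianalytic $C^r$ category of [13, Appendix], with $r\geq1$ fixed. We need the following facts from there:

- Semianalytic bump functions and partitions of unity exist.
- Semianalytic diffeomorphisms form a group and map analytic curves to piecewise analytic ones.
- An edge splits into finitely many pieces, each of which lies in a given face or meets it at most in one endpoint.

**Convention 2.1.** Let $S$ be a compact connected Lie group with simple Lie algebra $\mathfrak s$. Let $G$ be a connected Lie group of positive dimension and $B$ a connected analytic manifold of positive dimension. We put $M=B\times G$ and $P=M\times S$, and let $G$ act on the factor $G$ by left multiplication.

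Fix a group $\Lambda\subseteq{\rm Aut}(G)$ that contains the inner automorphisms. The *residual group* $\Gamma$ consists of the maps
$$(b,g,s)\mapsto\big(\varphi(b),\lambda(g)u(b),k(b)s\big).\tag{2.1}$$
Here $\lambda\in\Lambda$, $\varphi$ is a semianalytic diffeomorphism of $B$, and $u\colon B\to G$ and $k\colon B\to S$ are semianalytic. For $\Lambda={\rm Aut}(G)$, this is the normalizer of $G$ among the semianalytic automorphisms of $P$. ◊

An invariant connection is a pair $(A,\Phi)$, consisting of an $\mathfrak s$-valued one-form $A$ on $B$ and a Higgs field $\Phi\colon B\to{\rm Hom}(\mathfrak g,\mathfrak s)$. Its holonomy along $\gamma=(\beta,g)$ solves
$$\dot h=-\big(A(\dot\beta)+\Phi(\beta)(g^{-1}\dot g)\big)h .$$

An *edge* is an embedded analytic curve in $M$ on a compact interval. It is *transversal* if it is not contained in an orbit; it may still be tangent to orbits at finitely many points. The holonomies along transversal edges separate the invariant connections.

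Let $\mathcal X$ be the compact space of invariant generalized connections on these edges. Its points are the maps $h$ from transversal edges to $S$ that are independent of the parametrization, compatible with subdivision and inversion, and satisfy $h(a\gamma)=h(\gamma)$ for all $a\in G$. Let ${\rm Cyl}$ be the algebra of smooth functions of finitely many $h(\gamma)$.

### 2.2 Cables and Graphs

**Definition 2.2.** A *cable* is a list $(\gamma_1,\dots,\gamma_m)$ of transversal edges, none of which is a $G$-translate of another. Their projections to $B$ are required to be injective, immersive in the interior, and to have the same oriented image, called the *arc* of the cable. A *graph* is a finite set of cables whose arcs meet only in endpoints. ◊

We parametrize a cable by $[0,1]$ so that $\gamma_i=(\beta,g_i)$. The velocities $v_i=g_i^{-1}\dot g_i$ are integrable and analytic on $(0,1)$. For $i\neq j$, the difference $v_i-v_j$ has only isolated zeros there. The holonomy of the cable lies in $K=S^m$. We write $\Delta\subseteq K$ for the diagonal.

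**Lemma 2.3.** *Any finite set of transversal edges can be subdivided so that the pieces form a graph, up to inversions and $G$-translations.*

*Proof.* A non-constant analytic curve has finitely many critical points and is injective on short one-sided intervals. So we may assume that all projections are injective and immersive in the interior. Their images are compact subanalytic arcs. The intersection of two of them has finitely many components [4], and each component is a point or an arc. Subdivide at all endpoints of the arcs and of these components. Any two of the resulting arcs then coincide or meet only in endpoints. ∎

Thus $\mathcal X$ is the projective limit of the groups $S^{\#\text{edges}}$ attached to graphs. The transition maps delete edges, reverse cables and join consecutive cables. Radon probability measures on $\mathcal X$ correspond to consistent families of laws on these groups [12, Subsections 2.3 and 6.1].

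The Haar laws define the *reduced Ashtekar–Lewandowski measure* $\mu_0$. It is the marginal of Hanusch's $\mu_{\rm FN}$ on the transversal edges.

**Lemma 2.4.** *A subalgebra of $\mathfrak s^m$ that contains the diagonal has the form $\{x\mid x_i=x_j\text{ whenever }i\approx j\}$ for an equivalence relation $\approx$.*

*Proof.* The adjoint representation of $\mathfrak s$ is absolutely irreducible. So the subalgebra equals $\mathfrak s\otimes V$ for a subspace $V\subseteq\mathbb R^m$ containing $(1,\dots,1)$. Closure under brackets says that $V$ is closed under pointwise products. Hence $V$ consists of all functions that are constant on the classes of some partition. ∎

The next proposition shows that, away from the orbits, it does not matter whether one reduces before or after quantizing. Along the orbits it can matter [12, Subsection 5.3].

**Proposition 2.5.** *The smooth invariant connections are dense in $\mathcal X$.*

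*Proof.* Fix a cable of a graph and an interior parameter $t_0$ at which the $v_i(t_0)$ are distinct. Consider invariant connections supported over a small neighbourhood of $\beta(t_0)$ that misses the other arcs. Near $t_0$, the values of $A(\dot\beta)$ and $\Phi$ along the arc can be prescribed freely.

Take finitely many consecutive pulses of width $\varepsilon$ and height of order $1/\varepsilon$, and let $\varepsilon\to0$. The holonomy of the cable converges to any prescribed finite product of elements
$$\big(\exp(\tau+\Phi_0v_i(t_0))\big)_{i\le m},\qquad\tau\in\mathfrak s,\quad\Phi_0\in{\rm Hom}(\mathfrak g,\mathfrak s).$$
By Lemma 2.4, these elements generate $K$. The cables can be treated one at a time, so the claim follows. ∎

### 2.3 The Reduced Algebra and Its States

Let $\Sigma\subseteq B$ be a face, i.e., a co-oriented semianalytic hypersurface, and let $f\colon\Sigma\to\mathfrak s$ be semianalytic with compact support. The flux through $\Sigma\times G$ generates the following flow $\theta_t$ [13, Subsection 2.4].

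Suppose that an edge starts over $x\in\Sigma$ and otherwise lies on the positive or negative side. Then its holonomy is multiplied from the right by $\exp(\pm tf(x)/2)$. Edges inside the surface or disjoint from it are unaffected.

This flow commutes with $G$, so it acts on $\mathcal X$. Its generator $X_{\Sigma,f}$ is a derivation of ${\rm Cyl}$. The group $\mathcal F$ generated by all these flows has two properties.

- **(F1)** Given $\theta\in\mathcal F$ and a graph, there is a subdivision on which $\theta$ multiplies the holonomy of each cable from the left and from the right by elements of $\Delta$.
- **(F2)** Let an interior point of an arc split the holonomy of its cable as $h''h'$. For each $z\in\Delta$, some element of $\mathcal F$ replaces $h''h'$ by $h''zh'$ and leaves the other cables of the graph alone. Such *insertions* can be made at finitely many points at once.

For (F2), use small faces transverse to the arc.

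**Definition 2.6.** The *reduced holonomy-flux algebra* $\mathfrak A$ is the unital $*$-algebra generated by ${\rm Cyl}$ and by symmetric elements $\hat X_{\Sigma,f}$, linear in $f$, subject to
$$[\hat X_{\Sigma,f},\Psi]=-{\rm i}X_{\Sigma,f}\Psi\qquad\forall\,\Psi\in{\rm Cyl}.$$
A state $\omega$ is called

- *pure* if it is not a non-trivial convex combination of states;
- *faithful* if $\omega(\overline\Psi\Psi)>0$ for all $0\ne\Psi\in{\rm Cyl}$;
- *invariant* if it is $\Gamma$-invariant and, in case $\dim B=1$, the function $(x,y)\mapsto\omega(\hat X_{x,\tau}\hat X_{y,\tau})$ is continuous for each $\tau\in\mathfrak s$. ◊

In [13], further relations are imposed that hold in the action on ${\rm Cyl}$. By the next lemma, every invariant state factors through this action, so these relations make no difference.

We call an $\mathcal F$-invariant Radon probability measure $\mu$ *ergodic* if every $\mathcal F$-invariant element of $L^2(\mu)$ is constant.

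**Lemma 2.7.**

1. *The invariant states are in bijection with the Radon probability measures $\mu$ on $\mathcal X$ that are invariant under $\Gamma$ and $\mathcal F$. The bijection is given by $\omega(a)=\int(a\cdot1)\,{\rm d}\mu$, where $\hat X$ acts on ${\rm Cyl}$ as $-{\rm i}X$.*
2. *The state is faithful iff $\mu$ has full support, and pure iff $\mu$ is ergodic. Distinct pure invariant states have inequivalent GNS representations.*

*Proof.* 1) We first show $\omega(\hat X_{\Sigma,f}^2)=0$.

For $\dim B\geq2$, this is the argument of [13]. We may assume $f=\eta\tau$, where $\tau\in\mathfrak s$ and the scalar function $\eta$ is supported in a chart in which $\Sigma$ is a coordinate hyperplane. Let $F$ be a compactly supported function on $\Sigma$ that equals the tangential coordinate $x^1$ near ${\rm supp}\,\eta$. For small $\varepsilon$, the map $x\mapsto x+\varepsilon\eta(x)e_1$ of $\Sigma$ extends to a semianalytic diffeomorphism of $B$. It pulls $F$ back to $F+\varepsilon\eta$. So $\omega(\hat X^2_{\Sigma,(F+\varepsilon\eta)\tau})$ does not depend on $\varepsilon$, and its quadratic coefficient $\omega(\hat X_{\Sigma,f}^2)$ vanishes.

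For $\dim B=1$ and $x\neq y$, we can rotate $\tau$ at $x$ by a gauge transformation that is trivial at $y$. Averaging over these rotations gives $\omega(\hat X_{x,\tau}\hat X_{y,\tau})=0$. Continuity gives the same for $x=y$.

By the Cauchy–Schwarz inequality, $\omega(a\hat X)=\omega(\hat Xa)=0$ for all $a\in\mathfrak A$. Since $\mathfrak A$ is spanned by the products $\Psi\hat X_1\cdots\hat X_k$, the state is determined by its restriction to ${\rm Cyl}$. Strictly positive cylindrical functions have cylindrical square roots, so this restriction is given by a measure $\mu$. Moreover, $\int X\Psi\,{\rm d}\mu={\rm i}\,\omega([\hat X,\Psi])=0$ for all $\Psi$. Applied to $\Psi\circ\theta_t$, this shows that $\mu$ is $\mathcal F$-invariant.

Conversely, if $\mu$ is $\mathcal F$-invariant, each $-{\rm i}X$ is symmetric in $L^2(\mu)$, and the formula defines a state.

2) The first claim is clear. An $\mathcal F$-invariant set of measure strictly between $0$ and $1$ splits $\mu$, and hence $\omega$. Conversely, each state in a convex decomposition of $\omega$ vanishes on all $\hat X^2$. So it is given by an $\mathcal F$-invariant measure $\mu'\ll\mu$ with bounded density. If $\mu$ is ergodic, this density is constant.

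Finally, distinct ergodic measures are mutually singular. The corresponding representations of ${\rm Cyl}$ are then inequivalent. ∎

Since $L^\infty(\mu)$ is maximal abelian, ergodicity also means that the holonomies and the exponentiated fluxes act irreducibly on $L^2(\mu)$.

## 3 Rigidity of Invariant States

Throughout this section, $\mu$ is the measure of a pure invariant state. We first study two edges with the same projection, and then pass to arbitrary graphs.

### 3.1 Multiplicativity

Let $\rho$ be an irreducible unitary representation of $S$, with normalized character $\chi_\rho={\rm tr}\,\rho/\dim\rho$. For a cable $(\gamma_1,\gamma_2)$, we define
$$F_\rho=\chi_\rho\big(h(\gamma_1)^{-1}h(\gamma_2)\big),\qquad c_\rho=\int F_\rho\,{\rm d}\mu .$$

**Lemma 3.1.** *If the cable is divided at an interior point, then $c_\rho=c'_\rho c''_\rho$, where the primes refer to the two parts.*

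*Proof.* Write $h(\gamma_i)=h''_ih'_i$, and put $k'=h'_2h_1'^{-1}$ and $k''=h_1''^{-1}h''_2$. Inserting $z$ at the division point turns $F_\rho$ into $\chi_\rho(z^{-1}k''zk')$. By Schur's lemma, the average over $z$ is $F'_\rho F''_\rho$. Hence $c_\rho=\int F'_\rho F''_\rho\,{\rm d}\mu$.

The function $F'_\rho$ does not change if the holonomy of the first part is multiplied by an element of $\Delta$ on either side. Let $\theta\in\mathcal F$. By (F1) and (F2), there is $\theta'\in\mathcal F$, made of insertions inside the first part, with $F'_\rho\circ\theta'=F'_\rho\circ\theta$ and $F''_\rho\circ\theta'=F''_\rho$. Therefore
$$\int(F'_\rho\circ\theta)F''_\rho\,{\rm d}\mu=c_\rho\qquad\forall\,\theta\in\mathcal F .$$
The closed convex hull of the functions $F'_\rho\circ\theta$ in $L^2(\mu)$ has a unique element of least norm. This element is $\mathcal F$-invariant, so by ergodicity it is the constant $c'_\rho$. The claim follows. ∎

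### 3.2 The Perimeter Law

Fix an analytic chart of $B$ onto a cube $(-1,1)^{\dim B}$. We call $\beta(t)=(t,0,\dots,0)$ its *axis*. For an analytic curve $g\colon I\to G$ on a compact interval $I\subseteq(-1,1)$, let $h(g)$ be the holonomy along $(\beta|_I,g)$.

Let $e$ denote the constant curve at the identity and $\chi$ the normalized adjoint character of $S$. We put
$$c(g)=\int\chi\big(h(e)^{-1}h(g)\big)\,{\rm d}\mu,\qquad\delta(g)=\sqrt{1-c(g)} .$$
Up to a constant factor, $\delta(g)$ is the $L^2(\mu)$-distance between the matrices ${\rm Ad}\,h(g)$ and ${\rm Ad}\,h(e)$. We have the following rules, where products and inverses of curves are taken pointwise.

**(a)** *The number $c(g)$ is invariant under $\Lambda$ and under orientation-preserving analytic reparametrizations.*

Indeed, such a reparametrization extends to a compactly supported semianalytic diffeomorphism $\varphi$ of $(-1,1)$. For a suitable bump function $\eta$, the map $(t,y)\mapsto(t+\eta(y)(\varphi(t)-t),y)$ extends it to $B$.

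**(b)** *We have $\int\chi(h(g_2)^{-1}h(g_1))\,{\rm d}\mu=c(g_1g_2^{-1})$. Consequently,*
$$\delta(g_1g_2)\le\delta(g_1)+\delta(g_2),\qquad\delta(g^{-1})=\delta(g),\qquad\delta(\text{constant})=0 .$$

Indeed, $g_2^{-1}$ extends from the axis to a semianalytic map $u\colon B\to G$, which we may use in (2.1). The inequality is then the triangle inequality in $L^2(\mu)$.

**(c)** *The number $c(g)$ is multiplicative under subdivision of $I$.* This is Lemma 3.1.

**Proposition 3.2 (Perimeter Law).** *There are a $\Lambda$-invariant ideal $\mathfrak n\subseteq\mathfrak g$ and a continuous $\Lambda$-invariant function $p\colon\mathfrak n\to[0,\infty)$ with the following properties. We have $p(tv)=|t|p(v)$, the function $\sqrt p$ is subadditive, and*
$$c(g)=\begin{cases}\exp\big(-\int_Ip(g^{-1}\dot g)\,{\rm d}t\big)&\text{if }g^{-1}\dot g\text{ takes all its values in }\mathfrak n,\\0&\text{otherwise.}\end{cases}$$

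*Proof.* **Step 1: The ideal.** Call $g$ *tame* at $t$ if
$$\sup\{\delta(g|_J)\mid J\subseteq[t-\varepsilon,t+\varepsilon]\}\to0\qquad\text{as }\varepsilon\to0 .$$
Suppose $c(g)\ne0$. By (c), $J\mapsto-\log|c(g|_J)|$ is a finite, non-negative, additive interval function. So it has only countably many atoms. Since $-1$ is not an automorphism of $\mathfrak s$, we have $\min\chi>-1$. Thus $|c|\to1$ implies $c\to1$, and $g$ is tame at all but countably many interior points.

Let $T$ be the set of analytic germs $g\colon(\mathbb R,0)\to(G,e)$ that are tame at $0$. By (a) and (b), $T$ is a group. It is invariant under $\Lambda$ and under orientation-preserving reparametrizations. Hence
$$\mathfrak n:=\{\dot g(0)\mid g\in T\}$$
is a $\Lambda$-invariant linear subspace. It is an ideal because $\Lambda$ contains the inner automorphisms.

If $g$ is tame at $t$, then $s\mapsto g(t)^{-1}g(t+s)$ belongs to $T$, so $g(t)^{-1}\dot g(t)\in\mathfrak n$. By continuity, $c(g)\ne0$ therefore implies that $g^{-1}\dot g$ takes all its values in $\mathfrak n$. This proves the second case of the formula. It also shows that all germs in $T$ lie in the connected Lie subgroup $N$ with Lie algebra $\mathfrak n$.

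**Step 2: One-parameter subgroups.** For $v\in\mathfrak n$, put $g_v(t)=\exp(tv)$. We claim $g_v\in T$.

For $v\neq0$, choose a basis of $\mathfrak n$ in which all coordinates of $v$ are positive. Choose $g_1,\dots,g_r\in T$ whose derivatives at $0$ form this basis. The map $(s_i)\mapsto g_1(s_1)\cdots g_r(s_r)$ is a local analytic parametrization of $N$. So $g_v(t)=g_1(f_1(t))\cdots g_r(f_r(t))$, with analytic $f_i$ satisfying $f_i(0)=0$ and $f_i'(0)>0$. Hence $g_v\in T$.

By (a) and (b), $c(g_v|_J)$ depends only on the length $|J|$. It is multiplicative and tends to $1$ as $|J|\to0$. Therefore
$$c(g_v|_J)={\rm e}^{-|J|p(v)}\qquad\text{with}\qquad0\le p(v)<\infty .$$
Rules (a) and (b) also show that $p$ is $\Lambda$-invariant and that $p(tv)=|t|p(v)$.

**Step 3: Second-order terms are negligible.** Let $q$ be an analytic germ in $N$ with $q(0)=e$ and $\dot q(0)=0$. Let $J_\ell$ be $[0,\ell]$ or $[-\ell,0]$. We claim
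$$\delta(q|_{J_\ell})=o(\sqrt\ell).\tag{3.1}$$
Fix a basis $(w_i)$ of $\mathfrak n$ and write $q(t)=\prod_i\exp(f_i(t)w_i)$, with $f_i(0)=f'_i(0)=0$. For $\varepsilon>0$, we have
$$\exp(f_i(t)w_i)=\exp\big((f_i(t)+\varepsilon t)w_i\big)\exp(-\varepsilon tw_i).$$
For small $\ell$, the derivative of $f_i(t)+\varepsilon t$ lies in $(0,2\varepsilon)$ on $J_\ell$. So (a), (b) and Step 2 give
$$\delta(q|_{J_\ell})\le2\sum_i\sqrt{2\varepsilon\ell\,p(w_i)} .$$
As $\varepsilon$ was arbitrary, (3.1) follows.

**Step 4: Conclusion.** For $v,w\in\mathfrak n$, we have $g_{v+w}=g_vg_wq$ with $q$ as in Step 3. Apply (b) on $J_\ell$, divide by $\sqrt\ell$ and let $\ell\to0$. This shows that $\sqrt p$ is subadditive. Together with homogeneity, it implies that $p$ is continuous.

Now let $v=g^{-1}\dot g$ take its values in $\mathfrak n$. For each $t$, we have $g(t+s)=g(t)g_{v(t)}(s)q(s)$ with $q$ as in Step 3. Hence
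$$1-c(g|_{t+J_\ell})=\ell\,p(v(t))+o(\ell).$$
By compactness, each subinterval of $I$ can be partitioned into finitely many intervals $t+J_\ell$ on which $c>0$. So $c>0$ on all subintervals. The function $t\mapsto-\log c(g|_{[\min I,t]})$ then has derivative $p(v(t))$ everywhere, which gives the formula. ∎

### 3.3 From Pairs to Graphs

**Proposition 3.3.** *If $\mathfrak n=0$ for every axis, then $\mu=\mu_0$.*

*Proof.* **Step 1: Pairs.** Consider a cable with two edges over a compact piece of an axis. By (b) and Proposition 3.2, we have $\int\chi(k)\,{\rm d}\mu=0$ for $k=h(\gamma_1)^{-1}h(\gamma_2)$. Since $\chi\ge-1$, the event $\chi(k)\le\frac12$ has probability at least $\frac13$.

Let $\rho$ be non-trivial and irreducible. If $|\chi_\rho(s)|=1$, then $\rho(s)$ is scalar, and so ${\rm Ad}\,s=1$. Hence $|\chi_\rho|\le q_\rho<1$ on the compact set $\{\chi\le\frac12\}$. This gives
$$|c_\rho|\le\tfrac13(2+q_\rho)<1 .$$
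The same bound holds on each part of any subdivision, so Lemma 3.1 yields $c_\rho=0$. Thus the conjugacy class of $k$ is distributed as under the Haar measure.

**Step 2: Graphs.** Let $\Psi$ be a product, over the cables of a graph, of matrix coefficients of irreducible representations. Assume that the representation $\pi$ of $K=S^m$ on one of the cables is non-trivial. By the Peter–Weyl theorem, it suffices to show $\int\Psi\,{\rm d}\mu=0$.

Let $R$ be the orthogonal projection onto the $\Delta$-fixed vectors of $\pi$. Let $U_\varepsilon\subseteq K$ be the compact set of all $k$ such that each $k_i^{-1}k_j$, $i\ne j$, has distance at least $\varepsilon$ from the centre of $S$.

For $k\in U_\varepsilon$, the groups $\Delta$ and $k^{-1}\Delta k$ generate $K$, by Lemma 2.4. So they have no common non-zero fixed vector. Therefore
$$q_\varepsilon:=\max_{k\in U_\varepsilon}\|R\pi(k)R\|<1 .$$

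In the interior of the arc, choose a compact piece of an axis. Divide it into $n$ parts, with holonomies $h_1,\dots,h_n\in K$. Average $\Psi$ over independent Haar insertions at all $n+1$ endpoints of these parts. This does not change its integral, so
$$\Big|\int\Psi\,{\rm d}\mu\Big|\le C\int\prod_{l=1}^n\|R\pi(h_l)R\|\,{\rm d}\mu ,$$
with $C$ independent of $n$.

By Step 1, $\mu(h_l\notin U_\varepsilon)\le\eta_\varepsilon$, where $\eta_\varepsilon$ is independent of $l$ and $n$ and tends to $0$ with $\varepsilon$. By Markov's inequality, the probability that more than half of the $h_l$ lie outside $U_\varepsilon$ is at most $2\eta_\varepsilon$. Hence
$$\Big|\int\Psi\,{\rm d}\mu\Big|\le C\big(q_\varepsilon^{n/2}+2\eta_\varepsilon\big).$$
Let $n\to\infty$, and then $\varepsilon\to0$. ∎

**Proof of Theorem A.1.** Let the state be faithful, and fix an axis. For $0\ne v\in\mathfrak n$, the cylindrical function $1-\chi(h(e)^{-1}h(g_v))$ is non-negative and not identically zero. Hence $p(v)>0$.

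By continuity and homogeneity, $p$ is then bounded below by a norm on $\mathfrak n$. Since $p$ is $\Lambda$-invariant, we get $\mathfrak n\subseteq\mathfrak b=0$. Proposition 3.3 and Lemma 2.7 give $\omega=\omega_0$. ∎

In the translational, semi-homogeneous and Gowdy cases, we can also say what happens without faithfulness.

**Corollary 3.4.** *Suppose that $\mathfrak b=0$ and that $\Lambda$ acts irreducibly on $\mathfrak g$. Then a pure invariant state either equals $\omega_0$ or ignores the Higgs field in the following sense. If two edges have the same projection and are nowhere tangent to the orbits, then ${\rm Ad}\,h(\gamma_1)={\rm Ad}\,h(\gamma_2)$ almost surely.*

*Proof.* The semianalytic diffeomorphisms of $B$ act transitively on germs of analytic arcs. To see this, write an orientation-preserving local analytic diffeomorphism as a product of germs $C^1$-close to the identity, and cut these off. So $\mathfrak n$ and $p$ do not depend on the axis.

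If $\mathfrak n=0$, apply Proposition 3.3. Otherwise $\mathfrak n=\mathfrak g$. The zero set of $p$ is then a $\Lambda$-invariant subspace, and it is non-zero because $\mathfrak b=0$. Thus $p=0$, and Proposition 3.2 gives the second alternative. ∎

### 3.4 Summary

A pure invariant state measures the separation of two edges over the same arc by a $\Lambda$-invariant length. If the state is faithful and $\mathfrak b=0$, this length must be infinite. The fluxes then force the Haar measure on every graph.

## 4 Construction of Invariant States

We now show that every bounded direction in $\mathfrak g$ gives rise to new states. The same method then applies to spherical symmetry.

### 4.1 Diffusions along Cables

Let $\Delta\subseteq D$ be closed subgroups of a compact connected Lie group $K$, such that the $D$-conjugates of $\Delta$ generate $D$. Let $\xi_1,\dots,\xi_r\in\mathfrak k$ have zero average under ${\rm Ad}(D)$. Consider the family
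$$L(t)=\sum_{i,j}a_{ij}(t)\,\xi_i\xi_j,\qquad t\in[0,1],$$
in the enveloping algebra of $\mathfrak k$. We assume that $a(t)$ is symmetric, positive semi-definite and integrable, and that each $L(t)$ is ${\rm Ad}(D)$-invariant.

For a finite-dimensional unitary representation $\pi$ of $K$, let $Q$ and $R$ be the orthogonal projections onto the vectors fixed by $D$ and by $\Delta$, respectively.

**Lemma and Definition 4.1.**

1. *For each interval $I\subseteq[0,1]$, there is a unique probability measure $\nu_I$ on $K$ such that, for all $\pi$,*
$$\int\pi\,{\rm d}\nu_I=\Big(\mathcal T\!\exp\int_I{\rm d}\pi(L(t))\,{\rm d}t\Big)Q .\tag{4.1}$$
*Here $\mathcal T\!\exp$ is the time-ordered exponential. The measures $\nu_I$ are $D$-biinvariant, and they convolve under joining of intervals.*
2. *Divide $[0,1]$ into $n$ intervals on which $1+\|a\|$ has equal integrals. Let $h_1,\dots,h_n$ be independent, with the corresponding laws. Then*
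$$\pi(h_n)R\,\pi(h_{n-1})R\cdots R\,\pi(h_1)\longrightarrow\int\pi\,{\rm d}\nu_{[0,1]}\qquad\text{in }L^2\text{ as }n\to\infty .$$

The proof can be found in the Appendix.

**Corollary 4.2.** *Suppose that, under $\mu$, the cables of each graph are independent and have laws of the form (4.1), compatibly with subdivision. Then $\mu$ is $\mathcal F$-invariant and ergodic.*

*Proof.* Invariance follows from (F1) and biinvariance.

Let $\Psi$ be a product of matrix coefficients over the cables of a graph. Divide each cable as in Lemma 4.1.2, and average $\Psi$ over Haar insertions at the division points. By that lemma, the resulting functions converge in $L^2(\mu)$ to the constant $\int\Psi\,{\rm d}\mu$.

The averaging does not change the inner product with an $\mathcal F$-invariant function. Such a function is therefore orthogonal to all $\Psi-\int\Psi\,{\rm d}\mu$, and hence constant. ∎

### 4.2 Free Actions

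Let $\mathfrak n=0$ or $\mathfrak n=\mathfrak b$. In both cases, $\mathfrak n$ is a $\Lambda$-invariant ideal, and $\Lambda$ acts on it through a relatively compact group. We fix a $\Lambda$-invariant Euclidean norm $|\cdot|$ on $\mathfrak n$, and a number $\sigma>0$.

For a cable, write $i\sim j$ if $v_i-v_j$ takes all its values in $\mathfrak n$. By analyticity, this relation is the same on every subinterval. We put
$$D=\{k\in S^m\mid k_i=k_j\text{ whenever }i\sim j\}.$$
By Lemma 2.4, the $D$-conjugates of $\Delta$ generate $D$.

Let $(\tau_a)$ be an orthonormal basis of $\mathfrak s$ for the negative Killing form. Let $\tau_a^i$ be the copy of $\tau_a$ in the $i$-th factor, and put $\Omega_{ij}=\sum_a\tau_a^i\tau_a^j$. Each $\tau_a^i$ has zero average under $D$, and $\Omega_{ij}$ is $D$-invariant for $i\sim j$.

Choose a reference index $o$ in each class, and define
$$L=\sigma\sum_{i\sim j}C_{ij}\Omega_{ij},\qquad C_{ij}=\tfrac12\big(|v_i-v_o|+|v_j-v_o|-|v_i-v_j|\big).$$
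The matrix $C$ is the covariance of Lévy's Brownian motion with parameter in $\mathfrak n$. By Schoenberg's theorem [15], it is positive semi-definite. It is positive definite on the indices $i\neq o$ of a class whenever the velocities in that class are distinct.

We give the cable the law $\nu_{[0,1]}$ of Lemma 4.1, and we let different cables be independent. The following points have to be checked.

**Consistency.** The sum of the $\tau_a^j$ over a class annihilates the $D$-fixed vectors. On these vectors, $L$ therefore acts as
$$-\sigma\sum_{i<j,\ i\sim j}|v_i-v_j|\,\Omega_{ij}.\tag{4.2}$$
So the law does not depend on the reference indices, and it is consistent under deletion of edges. It does not depend on the parametrization, because $|v_i-v_j|\,{\rm d}t$ does not. It is consistent under joining by Lemma 4.1.1, and under reversal because ${\rm d}\pi(L)$ is self-adjoint. We obtain a measure $\mu$ on $\mathcal X$. For $\mathfrak n=0$, we have $D=K$ and $L=0$, so $\mu=\mu_0$.

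**Invariance.** After subdivision, the map (2.1) sends cables to cables. It replaces $v_i-v_j$ by ${\rm Ad}(u^{-1})\,{\rm d}\lambda(v_i-v_j)$. This preserves the relation $\sim$ and the expression (4.2). The gauge transformation $k$ multiplies the holonomy of a cable by elements of $\Delta$, which preserves its law. So $\mu$ is $\Gamma$-invariant.

**Purity.** This is Corollary 4.2.

**Faithfulness.** Choose a compact subinterval of $(0,1)$ on which the $v_i$ are distinct. Adding the Laplacian of $D$ to $L$ does not change (4.1), and it makes $L$ elliptic on $K$ over this subinterval. By the strong maximum principle, the corresponding law has a positive density. Hence the law of the whole cable has full support.

**Dependence on $\sigma$.** Let $\mathfrak n=\mathfrak b\ne0$, and take a cable with two edges such that $1\sim2$. Apply (4.2) to the invariant vector in ${\rm Ad}\otimes{\rm Ad}$. This gives
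$$\int\chi\big(h(\gamma_1)^{-1}h(\gamma_2)\big)\,{\rm d}\mu=\exp\Big(-\sigma\int_0^1|v_1-v_2|\,{\rm d}t\Big).$$
The right-hand side determines $\sigma$, whereas the left-hand side vanishes for $\mu_0$.

By Lemma 2.7, this completes the proof of Theorem A. ∎

**Remark 4.3.** Neither purity nor faithfulness can be dropped from Theorem A.1. The choice $D=\Delta$ and $L=0$ defines a pure invariant state $\omega_{\rm BK}$ for every $G$. In it, holonomies depend only on projections and have the Ashtekar–Lewandowski law on $B$, as in the connection sector of Bojowald and Kastrup [6]. This state is not faithful. The state $\frac12(\omega_0+\omega_{\rm BK})$ is faithful but not pure.

If $\mathfrak b=\mathfrak g$, then (4.1) shows that $\omega_\sigma$ tends to $\omega_{\rm BK}$ as $\sigma\to0$ and to $\omega_0$ as $\sigma\to\infty$. The new states thus connect reduction before quantization with reduction after it. ◊

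### 4.3 Spherical Symmetry

Let $G=S={\rm SU}(2)$ act on $\mathbb R^3\times{\rm SU}(2)$ by $a\cdot(x,s)=(a(x),as)$, where $a(x)$ is the rotated point. We identify $\mathbb R^3$ with the imaginary quaternions, with basis $\tau_1,\tau_2,\tau_3$, and put ${\rm U}(1)=\exp(\mathbb R\tau_3)$.

An edge is transversal if it does not lie in a sphere about the origin. The space $\mathcal X$ is now defined by the condition $h(a\gamma)=a\,h(\gamma)\,a^{-1}$. The algebra $\mathfrak A$ is defined as before, using the fluxes through these spheres with invariant smearings. The residual group consists of the semianalytic automorphisms that normalize $G$.

**Cables.** Subdivide the edges at the origin and at the critical points of the radius. A cable over $[r_0,r_1]$ consists of a radial edge $\gamma_0$ and of pairwise non-congruent, non-radial edges $\gamma_i(r)=r\vec n_i(r)$, $1\le i\le m$. The curves $\vec n_i$ in the unit sphere are analytic on $(r_0,r_1)$ and have finite positive lengths $\ell_i$. By analyticity, the edges remain non-congruent and non-radial on every subinterval.

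Lift $\vec n_i$ to a curve $g_i$ in ${\rm SU}(2)$ with $g_i\tau_3g_i^{-1}=\vec n_i$ and $g_i^{-1}\dot g_i\perp\tau_3$, and do the same for $\gamma_0$. We put
$$\tilde h_i=g_i(r_1)^{-1}h(\gamma_i)\,g_i(r_0).$$
These quantities are multiplicative under subdivision. They do not change when an edge and its lift are rotated. Another choice of lift conjugates $\tilde h_i$ by an element of ${\rm U}(1)$.

The stabilizer of $\gamma_0$ forces $\tilde h_0\in{\rm U}(1)$. The other edges have stabilizer $\{\pm1\}$, which imposes no condition. So $\mathcal X$ is a projective limit as before, now with
$$K={\rm U}(1)\times{\rm SU}(2)^m .$$
An invariant smearing is a multiple of $x/|x|$, which becomes a multiple of $\tau_3$ in the frames $g_i$. Hence (F1) and (F2) hold with $\Delta$ the diagonal ${\rm U}(1)$.

**Proof of Theorem B.** Apply Lemma 4.1 with $D=\Delta$ and
$$L=\sigma\sum_{i=1}^m|\dot{\vec n}_i|\,\big((\tau_1^i)^2+(\tau_2^i)^2\big).$$
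The elements $\tau_1^i$ and $\tau_2^i$ have zero average under $\Delta$. The resulting law is that of $(z,Y_1z,\dots,Y_mz)$, where all variables are independent, $z$ is Haar distributed in ${\rm U}(1)$, and $Y_i$ follows the heat kernel of the sub-Laplacian at time $\sigma\ell_i$.

This law is invariant under conjugating any single component by ${\rm U}(1)$, so it does not depend on the lifts. Consistency is clear from (4.1). The heat kernel of the sub-Laplacian is strictly positive [16], so the measure has full support. It is ergodic by Corollary 4.2.

All automorphisms of ${\rm SU}(2)$ are inner. Up to an element of $G$, a residual transformation therefore commutes with $G$. For $r>0$, it then has the form
$$(r\vec n,s)\mapsto\big(\pm\varphi(r)\vec n,\ \exp(\vartheta(r)\vec n)\,s\big),$$
with a fixed sign. It preserves the lengths $\ell_i$ and multiplies $\tilde h$ by elements of $\Delta$ at both ends. For the minus sign, the lifts $g_i$ are replaced by $g_i\tau_1$, so $\tilde h$ is also conjugated by $\tau_1$. All these operations preserve the law.

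Finally, the expectation of ${\rm tr}(\tilde h_0^{-1}\tilde h_1)$ is $2{\rm e}^{-2\sigma\ell_1}$, so the measures are distinct. The converse direction of Lemma 2.7.1 and the proof of Lemma 2.7.2 apply unchanged, and they give the theorem. ∎

The choice $D=K$ and $L=0$ satisfies the same hypotheses. It gives one more pure, faithful, invariant state, whose measure is the one constructed for these edges in [12, Subsection 6.1].

### 4.4 Summary

Whenever the orbits carry an invariant length as above, the edges over one arc can be coupled by Brownian motions that run with this length. The diffusion constant labels inequivalent irreducible representations.

## 5 One Killing Field

In this section, $G$ is $\mathbb R$ or ${\rm U}(1)$, and $S={\rm SU}(2)$ is the group of unit quaternions. We add the remaining edges and momenta to the algebra and prove Theorem C.

### 5.1 The Complete Algebra

The Higgs field is now a map $\Phi\colon B\to\mathfrak{su}(2)$. An edge of signed length $t$ in the orbit over $x$ has holonomy $\exp(-t\Phi(x))$.

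Let $f\colon B\to\mathfrak{su}(2)$ be semianalytic with compact support. On the invariant phase space, the flux through $B\times\{e\}$, smeared with $f$, generates the translation of $(A,\Phi)$ by $(0,f)$. Let $\mathcal V$ be the span of the $\Gamma$-images of these translation vectors. Its elements are invariant one-forms on $M$. For $a\in\mathcal V$, let $\partial_a$ denote the derivative in the direction $a$.

The derivatives $\partial_a$ do not preserve ${\rm Cyl}$. So we let ${\rm Cyl}^+$ consist of the smooth functions of finitely many of the quantities
$$\partial_{a_1}\cdots\partial_{a_k}h(\gamma),\qquad k\ge0,$$
where $\gamma$ is an arbitrary edge. We regard them as functions of a continuous invariant connection $w=(A,\Phi)$. The Dyson series gives
$$|\partial_{a_1}\cdots\partial_{a_k}h(\gamma)|\le\prod_{i}\int_\gamma|a_i| .\tag{5.1}$$

Let $h^a(\gamma)$ be the holonomy of $w+a$. Let $\mathcal Y$ be the closure of the set of all families $(h^a(\gamma))_{a,\gamma}$ in the corresponding product of copies of $S$. By (5.1), Taylor series and difference quotients in $a$ converge uniformly in $w$. Thus ${\rm Cyl}^+$ is a dense subalgebra of $C(\mathcal Y)$.

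Both $\Gamma$ and the translations by $\mathcal V$ act on $\mathcal Y$. So does $\mathcal F$, by acting on each $h^a$ separately. Indeed, by (F1) we only have to multiply cables by elements of $\Delta$ at their ends. This is approximated, for finitely many $a$ at once, by adding short pulses to $A$ near these ends. The holonomies inside the orbits do not depend on $A$.

We define $\mathfrak A^+$ as in Definition 2.6, from ${\rm Cyl}^+$ and the derivations $X_{\Sigma,f}$ and $\partial_a$. The inclusion ${\rm Cyl}\subseteq{\rm Cyl}^+$ given by Proposition 2.5 induces a homomorphism $\mathfrak A\to\mathfrak A^+$.

### 5.2 Proof of Theorem C

Let $\omega$ be a pure invariant state on $\mathfrak A$, with measure $\mu$. Let $\omega^+$ be a $\Gamma$-invariant extension to $\mathfrak A^+$.

**Step 1: Reduction to a measure.** Apply the first argument in the proof of Lemma 2.7 with $B$ in place of $\Sigma$. It gives $\omega^+(\hat\partial_a^2)=0$ for $a=(0,f)$. By invariance and linearity, the same holds for all $a\in\mathcal V$.

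As in that lemma, $\omega^+$ is then determined by a measure $\mu^+$ on $\mathcal Y$ that is invariant under $\Gamma$, $\mathcal F$ and $\mathcal V$. For invariance under $\mathcal V$, one applies the Taylor series to polynomials in the generators of ${\rm Cyl}^+$.

**Step 2: Transversal edges.** We show that $h^a(\gamma)=h^0(\gamma)$ on the support of $\mu^+$ if $\gamma$ is transversal. By translation invariance, it suffices to show that $\partial_ah(\gamma)=0$ almost surely. We may assume that $a=(0,f)$ and that $\gamma$ has an injective projection.

Given $\varepsilon>0$, choose semianalytic bump functions $0\le\eta_j\le1$ on $B$. We take their supports disjoint and away from the endpoints of the arc, and such that
$$\int_\gamma|\eta_ja|\le\varepsilon,\qquad\int_\gamma\Big|a-\sum_j\eta_ja\Big|\le\varepsilon .$$
A gauge transformation can rotate one $\eta_ja$ by an arbitrary constant, while being trivial on the other supports and at the endpoints. Averaging over this rotation shows that the functions $\partial_{\eta_ja}h(\gamma)$ are mutually orthogonal in $L^2(\mu^+)$. By (5.1),
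$$\|\partial_ah(\gamma)\|_{2}\le\varepsilon+\Big(\varepsilon\int_\gamma|a|\Big)^{1/2}.$$
Now let $\varepsilon\to0$.

**Step 3: Orbits.** The holonomies in the orbit over $x$ form a point of a compact space $Z$. This is the closure of $\mathfrak{su}(2)$ under the injection
$$\Phi\mapsto\big(\exp(-t(\Phi+b))\big)_{t\in\mathbb R,\ b\in\mathfrak{su}(2)} .$$
As $\varrho\to\infty$, we have $|\varrho\vec n+b|=\varrho+\langle\vec n,b\rangle+o(1)$, uniformly in the unit vector $\vec n$. So every point of $Z$ outside $\mathfrak{su}(2)$ has the form
$$\Big(\exp\big(-t(\varrho+\langle\vec n,b\rangle)\,\vec n\big)\Big)_{t,b}\qquad\text{with}\qquad(\vec n,\varrho)\in S^2\times\mathbb R_{\rm Bohr}.\tag{5.2}$$
Here $S^2$ is the unit sphere, and the exponential is read through the characters of $\mathbb R_{\rm Bohr}$. Let $\zeta$ be the image under (5.2) of the product of the uniform measure on $S^2$ and the Haar measure on $\mathbb R_{\rm Bohr}$.

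At finitely many distinct points $x_j$, translations and gauge rotations can be performed independently. A compact subset of $\mathfrak{su}(2)$ has infinitely many disjoint translates, so $\mathfrak{su}(2)\subseteq Z$ is a null set at each $x_j$.

Translation by $b$ replaces $\varrho$ by $\varrho+\langle\vec n,b\rangle$ in (5.2). Average a continuous function on $Z$ over Gaussian translations of variance tending to infinity, and over all rotations. At each point (5.2), the averages converge to the $\zeta$-integral of the function. By dominated convergence, the orbit data at the $x_j$ are therefore independent, each with law $\zeta$.

**Step 4: Independence.** Let $W\ge0$ be a continuous function of the orbit data. It is $\mathcal F$-invariant. So the image of $W\mu^+$ in $\mathcal X$ is an $\mathcal F$-invariant measure with bounded density relative to $\mu$. By ergodicity, it is a multiple of $\mu$. Together with Steps 2 and 3, this shows
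$$\mu^+=\mu\times\zeta^{B},\tag{5.3}$$
where $h^a=h^0$ on the transversal edges. This proves uniqueness.

**Step 5: Existence.** The measure (5.3) is invariant under $\mathcal F$, $\mathcal V$ and $\Gamma$. Indeed, on the orbit data these groups only permute the points of $B$, rotate $\vec n$, and translate or rescale $\varrho$. It remains to show that the measure is carried by $\mathcal Y$.

Fix $h\in\mathcal X$, a graph, finitely many $a\in\mathcal V$, and data (5.2) at finitely many points $x_j$. We approximate all of these by one invariant connection, in three moves.

First, Proposition 2.5 provides a connection that approximates $h$ on the graph.

Second, we change $\Phi$ near each $x_j$ so that $\Phi(x_j)=\varrho_j\vec n_j$. Here $\varrho_j$ is a large real number close to the prescribed point of $\mathbb R_{\rm Bohr}$. This approximates the orbit data. If the change is made in small enough neighbourhoods, it alters the holonomies on the graph arbitrarily little. Call the result $w$.

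Third, let $F$ be an analytic function on $B$ whose zeros are exactly the $x_j$ and the endpoints of the arcs. Such a function exists because $B$ embeds analytically in a Euclidean space [11]. Put
$$\kappa(t)={\rm e}^{t\tau_1}{\rm e}^{2t\tau_2}.$$
Then ${\rm Ad}\,\kappa$ is a trigonometric polynomial with mean zero. Apply the gauge transformation $k_n=\kappa(nF)$ to $w$. This changes neither the orbit data at the $x_j$ nor $h^0$ on the graph. The new value of $h^a(\gamma)$ is the holonomy of $w+{\rm Ad}(k_n^{-1})a$.

The function $F$ is non-constant along each edge of the graph. By the Riemann–Lebesgue lemma, ${\rm Ad}(k_n^{-1})a$ tends to zero weakly in $L^1$ along these edges. The Dyson series then shows $h^a(\gamma)\to h^0(\gamma)$. This proves existence.

Finally, for $\dim G=1$, the edges inside the orbits are the Lie algebra generated curves of [12], and the transversal edges are its free curves. The component $b=0$ of $\zeta$ is the measure on $\mathbb R_{\rm Bohr}\,\widetilde\times\,S^2$ from [12, Subsection 6.2]. For $\mu=\mu_0$, the marginal of (5.3) at $a=0$ is therefore $\mu_{\mathfrak g}\times\mu_{\rm FN}$. ∎

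### 5.3 Summary

With one Killing field, invariance fixes the Higgs sector completely. Its measure is the one found in [12], and its momenta act as $\sum_x\langle\vec n_x,f(x)\rangle\,\partial/\partial\varrho_x$. The dichotomy of Theorem A thus carries over to the complete algebra.

## 6 Conclusions and Outlook

For the standard inhomogeneous models in three dimensions, we obtain the following table. Symmetry axes are removed in the axial and cylindrical cases.

| Symmetry | $G$ | $\Lambda$ | $\mathfrak b$ | Pure, faithful, invariant states |
|---|---|---|---|---|
| translational | $\mathbb R$ | $\mathbb R^\times$ | $0$ | one |
| semi-homogeneous | $\mathbb R^2$ | ${\rm GL}(2,\mathbb R)$ | $0$ | one |
| Gowdy on $T^3$ | $T^2$ | ${\rm SL}(2,\mathbb Z)$ | $0$ | one |
| axial | ${\rm U}(1)$ | $\{\pm1\}$ | $\mathfrak g$ | at least a continuum |
| cylindrical | $\mathbb R\times{\rm U}(1)$ | ${\rm Aut}(G)$ | $\mathfrak u(1)$ | at least a continuum |
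| spherical | ${\rm SU}(2)$ | inner | not a free action | at least a continuum |

- In the Gowdy case, the large diffeomorphisms are essential. If only the trivial group $\Lambda$ is imposed, then $\mathfrak b=\mathfrak g$ and uniqueness fails.
- For axially or spherically symmetric black holes, kinematical invariance does not select the representation, even among the irreducible and faithful ones. It would be interesting to know whether the Hamiltonian constraint restricts $\sigma$.
- For orbits of dimension at least two, our theorems concern the algebra $\mathfrak A$. We have not treated the holonomies inside such orbits or their momenta.

## Appendix: Proof of Lemma 4.1

**Part 1.** If $a$ is constant, then $L$ is a sum of squares, and $\exp(t\,{\rm d}\pi(L))$ is the Fourier transform of the law of the diffusion generated by $L$.

In general, replace $a$ by its averages on a fine partition of $I$, and convolve the resulting laws. Since $a$ is integrable, their Fourier transforms converge to the time-ordered exponential. As $K$ is compact, the laws converge weakly. Convolving the limit with the Haar measure of $D$ gives $\nu_I$. The remaining claims hold because ${\rm d}\pi(L)$ commutes with $\pi(D)$, and hence with $Q$.

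**Part 2.** Let $\|\cdot\|_2$ denote the $L^2$-norm with respect to the probability. We write $\hat\nu_l=\mathbb E\,\pi(h_l)$ and $Q^\perp=1-Q$. In every fixed representation,
$$\hat\nu_l=Q+\int_{I_l}{\rm d}\pi(L)\,{\rm d}t\;Q+O(n^{-2})=Q+O(n^{-1}),\tag{A.1}$$
where $I_l$ is the $l$-th interval. We need three estimates, all uniform in $l$.

**(i)** *Both $\|(\pi(h_l)-1)Q\|_2$ and $\|Q(\pi(h_l)-1)\|_2$ are $O(n^{-1/2})$.*

For a $D$-fixed unit vector $x$, we have $\mathbb E|\pi(h_l)^{\pm1}x-x|^2=2-2\,{\rm Re}\langle x,\hat\nu_lx\rangle$. Now use (A.1).

**(ii)** *We have $\|Q(\pi(h_l)-1)Q\|_2=O(n^{-1})$.*

Put $W=Q(\pi(h_l)-1)Q$, and expand $\mathbb E[W\otimes\overline W]$ by (A.1), applied to $\pi$, $\overline\pi$ and $\pi\otimes\overline\pi$. The terms of order zero cancel. Of the first-order terms, only multiples of
$$Q\,{\rm d}\pi(\xi_i)\,Q\otimes\overline{Q\,{\rm d}\pi(\xi_j)\,Q}$$
remain. These vanish because $\xi_i$ has zero average under $D$. So $\mathbb E[W\otimes\overline W]=O(n^{-2})$.

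**(iii)** *There is $q<1$ such that, for large $n$, we have $\|R\pi(h_l)x\|_2\le q|x|$ whenever $Qx=0$.*

By (A.1), $\mathbb E[\pi(h_l)^*R\pi(h_l)]$ converges to the average of $\pi(d)^*R\pi(d)$ over $d\in D$. A vector on which this average has eigenvalue $1$ is fixed by all $D$-conjugates of $\Delta$, hence by $D$. This gives (iii).

Now fix a unit vector $x_0$, and define $y_l=\pi(h_l)x_{l-1}$ and $x_l=Ry_l$. Note that $RQ=QR=Q$, that $|x_l|\le1$, and that $x_{l-1}$ is independent of $h_l$. Put $u_l=\|Q^\perp x_l\|_2$. We have
$$Q^\perp x_l=Q^\perp R\,\pi(h_l)\,Q^\perp x_{l-1}+Q^\perp R\,(\pi(h_l)-1)\,Qx_{l-1}.$$
So (i) and (iii) give $u_l\le qu_{l-1}+Cn^{-1/2}$, and therefore
$$u_l\le q^l+C'n^{-1/2}.$$
In particular, $\sum_{l<n}u_l^2$ is bounded independently of $n$. Moreover,
$$\|Q^\perp y_n\|_2\le u_{n-1}+Cn^{-1/2}\to0 .$$

For the other component, we write
$$Qy_l=Qx_l=\hat\nu_l\,Qx_{l-1}+m_l,\qquad m_l=Q(\pi(h_l)-\hat\nu_l)\,x_{l-1}.$$
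The $m_l$ are martingale differences. By (i), (ii) and (A.1),
$$\|m_l\|_2\le C\big(n^{-1}+n^{-1/2}u_{l-1}\big).$$
The $\hat\nu_l$ are deterministic contractions. Hence
$$\|Qy_n-\hat\nu_n\cdots\hat\nu_1x_0\|_2^2\le\sum_l\|m_l\|_2^2=O(n^{-1}).$$
Since $\hat\nu_n\cdots\hat\nu_1=\int\pi\,{\rm d}\nu_{[0,1]}$, the claim follows. ∎
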